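\documentclass[nofootinbib,amsmath,amssymb,aps]{revtex4}
\usepackage{hyperref}
\usepackage{slashed}

\begin{document}

\title{Infrared bounds and the masslessness of the photon in QED at any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dyson-Schwinger equations of QED give a finite photon self-energy and a massless photon if the photon-fermion vertex is assumed to be smooth. We remove this assumption. For non-compact lattice QED with massive staggered fermions, in any dimension $d\ge2$ and any linear covariant gauge, we prove that the exact self-energy obeys $0\le\Pi(k)\le\Pi_+(k)$ at every coupling, volume and non-zero momentum. Here $\Pi_+$ is an explicit integral of one-loop form over the exact spectral density of the Dirac operator, and it is bounded uniformly in the momentum and the volume. The photon propagator therefore lies between two positive multiples of $1/k^2$, the constant $Z_3$ has an explicit positive lower bound, and the Schwinger mechanism does not operate, however strong the coupling. The same inequality excludes a photon mass for massless fermions, provided the fraction of Dirac eigenvalues of modulus below $s$ vanishes as a power of $s$ larger than two.
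\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

Gauge invariance forbids a mass term in the Lagrangian of Quantum Electrodynamics (QED), but it does not forbid a photon mass. Schwinger observed that a gauge boson becomes massive if its self-energy has a pole at zero momentum, and that this happens in two dimensions with massless fermions \cite{Schwinger}. Four-dimensional Abelian models in which the pole comes from the photon-fermion vertex were proposed in \cite{JJ,CN}. Beyond perturbation theory, the masslessness of the photon is thus a dynamical question.

The answers obtained from the Dyson-Schwinger equations (DSEs) are conditional. If the vertex has no massless pole, the Ward identity and the seagull identity make the inverse propagator vanish at zero momentum \cite{Seagull}. Oliveira \cite{Oliveira} found that, for a smooth vertex and at any coupling, a finite photon self-energy is equivalent to a massless photon whose propagator diverges as $1/k^2$. He also identified the singular transverse form factors that could generate a mass. That work leaves open whether QED produces such singularities, and it raises the possibility that the photon becomes massive at large coupling.

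To decide the matter one needs a definition of QED beyond perturbation theory. The standard one is the non-compact lattice formulation, which keeps the Maxwell action quadratic and is free of the lattice monopoles that disorder the compact theory. Simulations find a chiral transition at strong coupling \cite{Kogut} and obtain the photon renormalization constant $Z_3$ by extrapolation to zero momentum \cite{Gockeler}. L\"uscher showed that $Z_3\le1$ \cite{Luscher}, but a massless photon calls for a bound in the opposite direction. The absence of a mass gap has been proved for several non-compact Abelian models in restricted domains of their parameters \cite{BS,BN}.

An argument of a different kind starts from the Vafa-Witten bound on the propagator of a massive fermion in an arbitrary background \cite{VW}. Dumitrescu, Niro and Thorngren \cite{DNT} used it to argue that all charged degrees of freedom decouple in three-dimensional QED with suitable fermion masses, and concluded that this theory is in a Coulomb phase. This anticipates the qualitative picture found below. Their reasoning proceeds by eliminating other phases. To our knowledge, no lower bound of order $1/k^2$ on the photon propagator has been proved for all couplings and all fermion masses.

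The purpose of the present work is to prove such a bound. In four dimensions, for $N$ staggered fields of bare mass $m>0$ and in lattice units, it implies
\begin{equation}
\frac{1}{1+16Ng^2\,(m^{-2}+8\,m^{-4})}\;\le\;\hat k^2D(k)\;\le\;1
\label{intro}
\end{equation}
for every coupling $g$, every volume and every non-zero lattice momentum $\hat k$. The finiteness of the self-energy, which is a hypothesis in \cite{Oliveira}, becomes a consequence of the dynamics, and nothing is assumed about the vertex. The full form of the bound involves the spectral density of the Dirac operator. It has the logarithmic mass dependence of perturbation theory when evaluated on the free spectrum. It also gives a criterion for masslessness at $m=0$, where the Vafa-Witten bound is empty.

The proof eliminates the full vertex by combining two DSEs with the Schwarz inequality. This device is Mermin's classical form of the Bogoliubov inequality \cite{Mermin}, and the strategy is close in spirit to the proofs that dipole gases do not screen \cite{Dipole}. What remains is a single fermion loop in a background field. The new ingredient is an estimate of this loop that is of order $k^2$ for every background and every volume. The right-hand inequality in Eq.~(\ref{intro}) is L\"uscher's bound in a form valid at all momenta. For completeness we derive it by the method of Gaussian domination \cite{FSS}.

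Section~\ref{Sec:Def} defines the theory and the two DSEs. The fermion loop is estimated in Sec.~\ref{Sec:Loop}, and the bounds on the propagator follow in Sec.~\ref{Sec:Photon}. The chiral limit is treated in Sec.~\ref{Sec:Chiral} and the Schwinger mechanism in Sec.~\ref{Sec:Schwinger}. Section~\ref{Sec:Summary} collects the results and their limitations, and the Appendix proves the upper bound on the propagator.

\section{Definitions and Integral Equations}\label{Sec:Def}

We work in Euclidean spacetime, with bare quantities and unit lattice spacing.

\subsection{The action and the propagators}

The lattice is periodic, of dimension $d\ge2$, even side $L\ge4$ and volume $V=L^d$. The link $\ell=(x,\mu)$ joins $x$ to $x+\hat\mu$. It has direction $\mu(\ell)=\mu$ and midpoint $x_\ell=x+\hat\mu/2$, and it carries a real field $A_\ell=A_\mu(x)$. With $\nabla$ and $\nabla^*$ the forward and backward differences, and $F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$, the photon action is
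\begin{equation}
\mathcal S_\gamma=\frac12\sum_x\sum_{\mu<\nu}F_{\mu\nu}(x)^2+\frac1{2\xi}\sum_x\Big(\sum_\mu\nabla^*_\mu A_\mu(x)\Big)^2 .
\end{equation}
The staggered Dirac operator is $m+iH$, where $m>0$ and $H$ is the Hermitian matrix
\begin{equation}
H=\sum_\ell\Big(e^{igA_\ell}\,T_\ell+e^{-igA_\ell}\,T_\ell^\dagger\Big),\qquad
T_{(x,\mu)}=-\frac i2\,\eta_\mu(x)\,|x\rangle\langle x+\hat\mu| ,
\label{H}
\end{equation}
with $\eta_\mu(x)=(-1)^{x_1+\dots+x_{\mu-1}}$. The fermion propagator in the background $A$ is $S=(m+iH)^{-1}$. Since $H$ anticommutes with $(-1)^{x_1+\dots+x_d}$, its eigenvalues come in pairs $\pm\lambda$ and $\det(m+iH)>0$. Integrating out $N$ fermion fields gives the real action
\begin{equation}
\mathcal S=\mathcal S_\gamma+W,\qquad W=-N\ln\det(m+iH).
\end{equation}
The function $W$ and its derivatives are bounded in $A$. It is invariant under $A\to A+\nabla\omega$, and it has period $2\pi/(gL)$ in each of the $d$ constant modes of $A$. Averages $\langle\cdot\rangle$ are taken with the weight $e^{-\mathcal S}$, the constant modes being integrated over one period and all other modes over the real line.

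Momenta have components in $(2\pi/L)\mathbb Z\cap(-\pi,\pi]$, and $\hat k_\mu=2\sin(k_\mu/2)$. Fix $k\ne0$ and a real unit vector $\varepsilon$ with $\varepsilon\cdot\hat k=0$. Writing $\varepsilon_\ell=\varepsilon_{\mu(\ell)}$, the corresponding plane wave and photon mode are
\begin{equation}
a_\ell=V^{-1/2}\,\varepsilon_\ell\,e^{ik\cdot x_\ell},\qquad \phi=\sum_\ell\bar a_\ell A_\ell .
\end{equation}
The transverse propagator and the self-energy are defined by
\begin{equation}
D(k)=\langle|\phi|^2\rangle=\frac1{\hat k^2\,[\,1+\Pi(k)\,]} .
\label{D}
\end{equation}
On a lattice they may depend on $\varepsilon$, and our bounds hold for every choice of it. They do not depend on $\xi$, because the longitudinal part of $A$ enters only the gauge-fixing term and factors out. Charge conjugation gives $\langle\phi\rangle=0$.

The spectral density of the Dirac operator in the interacting theory is the probability measure $\rho$ on $[-d,d]$ given by
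\begin{equation}
\int d\rho(\lambda)\,f(\lambda)=\frac1V\,\big\langle\mathrm{Tr}\,f(H)\big\rangle .
\end{equation}

\subsection{The Dyson-Schwinger equations}

Let $\partial_a=\sum_\ell a_\ell\,\partial/\partial A_\ell$. As $k\ne0$, this derivative acts only on modes with a Gaussian falloff, and integration by parts gives the exact DSEs
\begin{equation}
\langle\partial_aO\rangle=\langle O\,\partial_a\mathcal S\rangle .
\end{equation}
The wave $a$ is normalized and transverse, so $\partial_a\phi=1$ and $\partial_a\mathcal S_\gamma=\hat k^2\bar\phi$. The choice $O=\phi$ is the photon gap equation,
\begin{equation}
1=\langle\phi\,\partial_a\mathcal S\rangle=\hat k^2D(k)+\langle\phi\,\partial_aW\rangle .
\label{DSE1}
\end{equation}
Its last term equals $\hat k^2\Pi(k)D(k)$. It is the lattice form of the loop that contains the full fermion propagators and the full vertex.

The choice $O=\partial_{\bar a}\mathcal S$ gives a second equation,
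\begin{equation}
\big\langle|\partial_a\mathcal S|^2\big\rangle=\hat k^2+\langle\mathcal L(k)\rangle,\qquad
\mathcal L(k)=\sum_{\ell,\ell'}W_{\ell\ell'}\,a_\ell\,\bar a_{\ell'},\qquad
W_{\ell\ell'}=\frac{\partial^2W}{\partial A_\ell\,\partial A_{\ell'}} .
\label{DSE2}
\end{equation}
The quantity $\mathcal L(k)$ is one fermion loop with bare vertices, seagull term included, evaluated in the background $A$.

\section{The fermion loop}\label{Sec:Loop}

In this section $A$ is fixed and arbitrary. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\subsection{The Ward-Takahashi identity}

The matrix $W_{\ell\ell'}$ is real and symmetric, so that
\begin{equation}
\mathcal L(k)=\frac1V\sum_{\ell,\ell'}W_{\ell\ell'}\,\varepsilon_\ell\,\varepsilon_{\ell'}\cos(k\cdot r),\qquad r=x_\ell-x_{\ell'} .
\label{Lcos}
\end{equation}
Differentiating $W(A+\nabla\omega)=W(A)$ gives the Ward-Takahashi identity $\sum_\ell W_{\ell\ell'}(\nabla\omega)_\ell=0$, for every link $\ell'$ and every periodic $\omega$. One would like to use it to subtract $1$ from the cosine in Eq.~(\ref{Lcos}). A constant field is not a gradient on a torus, however, so we subtract the longest longitudinal waves instead. Let $q=2\pi/L$ and, for each $\ell'$, take
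\begin{equation}
\omega(x)=\sum_\mu\varepsilon_\mu\,\frac{\sin\big(q\,(x-x_{\ell'})_\mu\big)}{2\sin(q/2)},\qquad\text{for which}\qquad
(\nabla\omega)_\ell=\varepsilon_\ell\cos\big(q\,r_{\mu(\ell)}\big).
\end{equation}
This yields the exact formula
\begin{equation}
\mathcal L(k)=\frac1V\sum_{\ell\ne\ell'}W_{\ell\ell'}\,\varepsilon_\ell\,\varepsilon_{\ell'}\Big[\cos(k\cdot r)-\cos\big(q\,r_{\mu(\ell)}\big)\Big].
\label{Lsub}
\end{equation}
The bracket vanishes for $\ell=\ell'$, which removes the seagull term.

Let $J_\ell=\partial H/\partial A_\ell$, and let $P_\ell$ project on the two endpoints of $\ell$. Then $J_\ell=P_\ell J_\ell P_\ell$ and $\|J_\ell\|\le g/2$. For $\ell\ne\ell'$ one has $W_{\ell\ell'}=-N\,\mathrm{Tr}(SJ_{\ell'}SJ_\ell)$, and therefore
\begin{equation}
|W_{\ell\ell'}|\le\frac{Ng^2}4\,\|P_\ell SP_{\ell'}\|_2\,\|P_{\ell'}SP_\ell\|_2
\le\frac{Ng^2}4\sum_{x\in\ell}\sum_{y\in\ell'}\frac{|S(x,y)|^2+|S(y,x)|^2}2 ,
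\label{Wbound}
\end{equation}
where the sums run over endpoints.

The modulus of the bracket in Eq.~(\ref{Lsub}) is at most the sum of $1-\cos(p\cdot r)$ over the two momenta $p=k$ and $p=q\hat\mu$, with $\mu=\mu(\ell)$. Both satisfy $|\hat p|\le|\hat k|$, because $k\ne0$. Moving from the midpoint of a link of direction $\nu$ to an endpoint changes $e^{ip\cdot x}$ by an amount of modulus $2|\sin(p_\nu/4)|\le|\hat p_\nu|/\sqrt2$. Hence, for any $x\in\ell$ and $y\in\ell'$,
\begin{equation}
1-\cos(p\cdot r)=\frac12\big|e^{ip\cdot x_\ell}-e^{ip\cdot x_{\ell'}}\big|^2
\le\frac12\Big(\big|e^{ip\cdot x}-e^{ip\cdot y}\big|+\sqrt2\,|\hat k|\Big)^2
\le\big|e^{ip\cdot x}-e^{ip\cdot y}\big|^2+2\hat k^2 .
\label{cos}
\end{equation}
We insert Eqs.~(\ref{Wbound}) and (\ref{cos}) in Eq.~(\ref{Lsub}). Each site belongs to two links of each direction, so
\begin{equation}
|\mathcal L(k)|\le Ng^2\Big(\sum_\nu|\varepsilon_\nu|\Big)\sum_\mu|\varepsilon_\mu|\,\Big[Q(k)+Q(q\hat\mu)\Big],
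\label{LQ}
\end{equation}
where
\begin{equation}
Q(p)=\frac1V\sum_{x,y}|S(x,y)|^2\Big(\big|e^{ip\cdot x}-e^{ip\cdot y}\big|^2+2\hat k^2\Big)
=\frac1V\,\big\|[u,S]\big\|_2^2+\frac{2\hat k^2}V\,\|S\|_2^2
\label{Q}
\end{equation}
and $u$ is the unitary operator of multiplication by $e^{ip\cdot x}$.

\subsection{The spectral estimate}

Let $\lambda_i$ be the eigenvalues of $H$, set $E_i=\lambda_i^2+m^2$, and let $u_{ij}$ be the matrix of $u$ in an orthonormal eigenbasis. Then
\begin{equation}
\|S\|_2^2=\sum_i\frac1{E_i},\qquad
\big\|[u,S]\big\|_2^2=\sum_{i,j}|u_{ij}|^2\,\frac{(\lambda_i-\lambda_j)^2}{E_iE_j} .
\label{spec}
\end{equation}
The forward and the backward hopping terms of $H$ in direction $\nu$ each have norm $1/2$, and commuting them with $u$ multiplies this norm by $|\hat p_\nu|$. Thus $\|[u,H]\|\le\sum_\nu|\hat p_\nu|\le\sqrt d\,|\hat k|$. Together with the unitarity of $u$, this gives the sum rules
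\begin{equation}
\sum_j|u_{ij}|^2=1,\qquad\sum_j|u_{ij}|^2(\lambda_i-\lambda_j)^2\le\big\|[u,H]\big\|^2\le d\,\hat k^2 .
\label{sumrules}
\end{equation}
They also hold when the sums run over $i$ at fixed $j$.

Suppose that $E_i\le E_j$. Then $(\lambda_i-\lambda_j)^2\le4E_j$, which is equivalent to the first of the inequalities
\begin{equation}
\frac{(\lambda_i-\lambda_j)^2}{E_j}\le\frac{(\lambda_i-\lambda_j)^2+4\hat k^2}{E_j+\hat k^2}\le\frac{(\lambda_i-\lambda_j)^2+4\hat k^2}{E_i+\hat k^2} .
\end{equation}
For either ordering of $E_i$ and $E_j$ it follows that
\begin{equation}
\frac{(\lambda_i-\lambda_j)^2}{E_iE_j}\le\Big[(\lambda_i-\lambda_j)^2+4\hat k^2\Big](f_i+f_j),\qquad f_i=\frac1{E_i\,(E_i+\hat k^2)} .
\end{equation}
The sum rules now give $\|[u,S]\|_2^2\le2(d+4)\,\hat k^2\sum_if_i$. We use this in Eqs.~(\ref{Q}) and (\ref{LQ}), together with $(\sum_\mu|\varepsilon_\mu|)^2\le d$, and arrive at
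\begin{equation}
|\mathcal L(k)|\le4d\,Ng^2\,\hat k^2\;\frac1V\sum_i\frac1{E_i}\left[1+\frac{d+4}{E_i+\hat k^2}\right].
\label{Lfinal}
\end{equation}
This holds for every gauge field, however large or rough, and there is no finite-volume remainder.

\section{The photon gap equation}\label{Sec:Photon}

The weight $e^{-\mathcal S}$ is positive, so the Schwarz inequality applies to the gap equation (\ref{DSE1}). With the second DSE (\ref{DSE2}) it gives
\begin{equation}
1\le\langle|\phi|^2\rangle\,\big\langle|\partial_a\mathcal S|^2\big\rangle=D(k)\Big[\hat k^2+\langle\mathcal L(k)\rangle\Big],
\qquad\text{that is,}\qquad\hat k^2\,\Pi(k)\le\langle\mathcal L(k)\rangle .
\label{Schwarz}
\end{equation}
The full vertex no longer appears, and the right-hand side is bounded by the average of Eq.~(\ref{Lfinal}). The Appendix shows that $\Pi(k)\ge0$. We have therefore proved the main result.

\medskip
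\emph{For every $d\ge2$, even $L\ge4$, integer $N\ge1$, coupling $g>0$, mass $m>0$ and gauge parameter $\xi$, and for every momentum $k\ne0$ and real transverse polarization,}
\begin{equation}
0\le\Pi(k)\le\Pi_+(k)\equiv4d\,Ng^2\int\frac{d\rho(\lambda)}{\lambda^2+m^2}\left[1+\frac{d+4}{\lambda^2+m^2+\hat k^2}\right].
\label{main}
\end{equation}
\emph{In particular, since $\rho$ is a probability measure,}
\begin{equation}
\frac{Z_-}{\hat k^2}\le D(k)\le\frac1{\hat k^2},\qquad
\frac1{Z_-}=1+4d\,Ng^2\left(\frac1{m^2}+\frac{d+4}{m^4}\right).
\label{twosided}
\end{equation}

The constant $Z_-$ depends on neither $k$ nor $L$, so Eq.~(\ref{twosided}) holds in every infinite-volume limit. The self-energy is finite at all momenta and the propagator diverges with exactly the power $1/k^2$. It has no other singularity at real Euclidean momenta, and in particular no Landau ghost. If the photon field is renormalized at momentum $k$, so that $Z_3=\hat k^2D(k)$, then $Z_-\le Z_3\le1$ however small $k$ is.

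The absence of a mass gap for $d\ge3$ can be seen directly in position space. Consider the gauge-invariant correlator $C(x)=\langle F_{12}(x)F_{12}(0)\rangle$. Its Fourier transform $\widetilde C(k)$ vanishes if $k_1=k_2=0$. Otherwise it equals $(\hat k_1^2+\hat k_2^2)D(k)$, with $\varepsilon$ along $(-\hat k_2,\hat k_1,0,\dots,0)$. Hence
\begin{equation}
Z_-\,\frac{\hat k_1^2+\hat k_2^2}{\hat k^2}\le\widetilde C(k)\le\frac{\hat k_1^2+\hat k_2^2}{\hat k^2} .
\label{FF}
\end{equation}
Since $|C(x)|\le1$, limits $L\to\infty$ exist along subsequences, and their Fourier transforms satisfy Eq.~(\ref{FF}) almost everywhere. Such a function is bounded away from zero in a cone around the first axis, and arbitrarily small in a narrow cone around the third. It cannot be continuous at $k=0$. Therefore $\sum_x|C(x)|=\infty$, and the correlator does not decay exponentially at any coupling.

The powers of $1/m$ in $Z_-$ come from placing all of $\rho$ at $\lambda=0$. The spectral form of the bound is much more accurate. For a simple comparison, let $k$ and $\varepsilon$ point along two coordinate axes. Then $\sum_\mu|\varepsilon_\mu|=1$ and $\|[u,H]\|\le|\hat k|$. Using $2/(E_iE_j)\le E_i^{-2}+E_j^{-2}$ in Eq.~(\ref{spec}), the same steps give
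\begin{equation}
\Pi(k)\le2Ng^2\int d\rho(\lambda)\left[\frac1{(\lambda^2+m^2)^2}+\frac2{\lambda^2+m^2}\right].
\end{equation}
With the free infinite-volume density in $d=4$, the right-hand side behaves at small $m$ as $(2Ng^2/\pi^2)\ln(1/m^2)$. The one-loop self-energy of the corresponding $4N$ Dirac flavors is $(Ng^2/3\pi^2)\ln(1/m^2)$. To lowest order in $g^2$, the bound has the correct logarithm and overestimates its coefficient by a factor of six.

The inequality $\Pi\le\Pi_+$, which is the one that excludes a photon mass, is not special to staggered fermions. Its proof needs only a weight $|\det(m+iH)|^N$ with real $N>0$, a positive lower bound on $H^2+m^2$, and a Hermitian $H$ of the form (\ref{H}) with hopping matrices of norm at most $1/2$. Terms diagonal in $x$ and independent of $A$ may be added to $H$. For $n$ components per site, $|S(x,y)|$ is read as a Hilbert-Schmidt norm, the trace in $W_{\ell\ell'}$ is replaced by its real part, and $\rho$ has total weight $n$. The following cases are therefore covered.
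\begin{itemize}
\item Wilson fermions of bare mass $M>0$ in four dimensions. One takes $m=0$ and $H=\gamma_5(D_W+M)/2$, for which $H^2\ge M^2/4$.
\item Several species with arbitrary charges and non-zero masses. Their contributions to $W$, and hence to $\Pi_+$, add up.
\item Theories with further vector-like gauge fields of positive weight, such as QCD coupled to QED. Their link variables are absorbed in $T_\ell$, and Eq.~(\ref{Lfinal}) holds for each of their configurations.
\end{itemize}

\section{The chiral limit}\label{Sec:Chiral}

Although $Z_-$ vanishes with $m$, Eq.~(\ref{main}) remains useful for light fermions. At fixed $L$ it extends to $m=0$ by dominated convergence. Indeed, the pairing of the eigenvalues keeps $e^{-W}/E_i$ bounded. Moreover, $\det H\ne0$ almost everywhere, since it is an analytic function of $A$ that does not vanish for a generic constant field.

Consider a family of lattices and masses $0\le m\le1$, at fixed $g$ and $N$, for which
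\begin{equation}
\rho\big([-s,s]\big)\le c\,s^\alpha\qquad\text{for all }s\ge m,
\label{count}
\end{equation}
with fixed constants $c$ and $\alpha>2$. Divide the spectrum into the shells $s/2<(\lambda^2+m^2)^{1/2}\le s$, where $s$ runs over the integer powers of $2$. A non-empty shell has $m\le s<2\sqrt{d^2+1}$. Its contribution to $\Pi_+$ is at most a constant times
\begin{equation}
s^{\alpha-2}+\frac{s^{\alpha-2}}{s^2+\hat k^2} .
\end{equation}
The first term has a bounded sum over the shells. The second is at most $s^{\alpha-2}/\hat k^2$ for $s\le|\hat k|$ and at most $s^{\alpha-4}$ for $s>|\hat k|$. Summing the geometric series gives the following result.

\medskip
\emph{If Eq.~(\ref{count}) holds with $\alpha>2$, then for $0<|\hat k|\le1$}
\begin{equation}
\hat k^2\le\frac1{D(k)}\le K\times
\begin{cases}
|\hat k|^{\alpha-2}, & 2<\alpha<4,\\[2pt]
\hat k^2\ln(2/|\hat k|), & \alpha=4,\\[2pt]
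\hat k^2, & \alpha>4,
\end{cases}
\label{chiral}
\end{equation}
\emph{where $K$ depends only on $c$, $\alpha$, $d$ and $Ng^2$. Thus $1/D(k)\to0$ as $k\to0$, uniformly in the mass and the volume.}
\medskip

Free fermions have $\alpha=d$. With this exponent, Eq.~(\ref{chiral}) matches the one-loop behavior of massless QED, namely $k^2\ln(1/k)$ in four dimensions and $|k|$ in three. The excluded endpoint $\alpha=2$ is that of free fermions in two dimensions, whose loop generates Schwinger's mass. In four dimensions, a photon mass at $m=0$ would require far more near-zero modes than free fermions have, since Eq.~(\ref{count}) would have to fail for every $\alpha>2$.

We have not proved Eq.~(\ref{count}) for the interacting theory. It is a gauge-invariant condition on a quantity that simulations can measure. It fails when chiral symmetry is spontaneously broken, because the Banks-Casher relation \cite{BC} then gives $\alpha=1$. At such couplings the photon is massless for every $m>0$ by Eq.~(\ref{twosided}), but our bound is not uniform as $m\to0$.

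In \cite{Oliveira} a massless photon was associated with a chiral fermion propagator $\slashed p/p^4$, obtained by asking the integrand of $1/D(0)$ to vanish at each loop momentum. In the Minkowski notation of that work the inverse fermion propagator is $A(p^2)\slashed p-B(p^2)$, and the integrand is
\begin{equation}
8\,\frac{A^2p^2\,(p^2A'-A)-2p^2ABB'+B^2\,(2A+p^2A')}{(A^2p^2-B^2)^2}
=-4\,\frac{\partial}{\partial p^\mu}\left[\frac{p^\mu A}{A^2p^2-B^2}\right],
\end{equation}
where a prime denotes $d/dp^2$. By the seagull identity \cite{Seagull}, the integral of this divergence vanishes in a translation-invariant regularization. The integrand need not vanish, and masslessness of the photon does not single out the form $\slashed p/p^4$.

\section{Schwinger mechanism: the case of massive fermions}\label{Sec:Schwinger}

The Schwinger mechanism requires $\hat k^2\Pi(k)$ to approach a positive constant as $k\to0$. In the gap equation this constant would come from transverse form factors of the vertex that behave as $1/k^2$, either directly or through derivative terms \cite{Oliveira}. The last term of Eq.~(\ref{DSE1}) contains all such contributions, whatever their tensor structure. For $m>0$, Eq.~(\ref{twosided}) bounds their sum:
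\begin{equation}
0\le\frac{\langle\phi\,\partial_aW\rangle}{D(k)}=\hat k^2\,\Pi(k)\le\left(\frac1{Z_-}-1\right)\hat k^2 .
\end{equation}
Whatever singularities the exact vertex may have, the photon mass they generate is zero. This remains true beyond the coupling of the chiral transition. A solution of truncated DSEs with $m>0$ and $1/D(0)\ne0$ therefore does not describe the regularized theory.

The extensions in Sec.~\ref{Sec:Photon} also apply to the model of Cornwall and Norton \cite{CN}. In a suitable flavor basis it consists of two fermions with vector couplings to two Abelian fields. With a lattice cutoff and a non-zero bare mass, neither field can become massive.

The other standard examples lie outside our hypotheses. Schwinger's model has $m=0$. The model of Jackiw and Johnson \cite{JJ} has an axial coupling, which forbids a bare fermion mass. In Yang-Mills theory the gauge bosons are themselves charged and the gauge action is not quadratic, so the present argument says nothing about the gluon.

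\section{Summary and Conclusion}\label{Sec:Summary}

Two exact DSEs, the Ward-Takahashi identity and the positivity of the Euclidean weight bound the photon self-energy by an integral of one-loop form over the Dirac spectrum. For non-compact lattice QED with massive fermions this proves, with no truncation and no assumption on the vertex, that the self-energy is finite and that the propagator diverges as $1/k^2$. The properties shown to be equivalent in \cite{Oliveira} thus hold at every coupling, and the massive photon contemplated there at strong coupling does not occur for any $m>0$. The proof also gives an explicit lower bound on $Z_3$, complementing the known upper bound.

The results have three limitations. First, they concern the theory with an arbitrary but finite cutoff. The constant $Z_-$ tends to zero with the ratio of the fermion mass to the cutoff. In four dimensions this is expected of any valid bound, since perturbation theory and simulations \cite{Gockeler} indicate that $Z_3$ itself vanishes in the continuum limit. Second, we have bounded $\hat k^2D(k)$ on both sides but have not shown that it converges as $k\to0$. Third, at $m=0$ the absence of a photon mass rests on the spectral condition (\ref{count}), and the chirally broken phase at exactly zero bare mass remains open.

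\appendix

\section{The upper bound on the photon propagator}

We prove that $\hat k^2D(k)\le1$ for an integer number $N$ of staggered fields, following the method of \cite{FSS}. A curl-free field is a gradient plus a constant. The average of $e^{-W}$ over the constant modes is therefore a function $w(F)>0$ of the field strength alone. Let $(\cdot,\cdot)$ be the scalar product of real functions on plaquettes and, for any such function $h$, define
\begin{equation}
Z(h)=\int dF\;w(F)\,e^{-\frac12(F-h,F-h)}=Z(0)\,e^{-\frac12(h,h)}\,\big\langle e^{(F,h)}\big\rangle .
\label{Zh}
\end{equation}
The integral runs over the linear space of field strengths. We show that $Z(h)\le Z(0)$.

\emph{The reflection.} Choose any coordinate $t$, with any origin, and let $\theta$ be the reflection $t\to1-t$. It exchanges the half-lattice $\Lambda_+=\{1\le t\le L/2\}$ with its complement $\Lambda_-$. Links and plaquettes that meet both halves will be called crossing. No two crossing links share a site, so a gauge transformation sets $A=0$ on all of them. The field is then described by two fields on $\Lambda_+$, its restriction $A_+$ and the reflected field $A_-(x,y)=A(\theta x,\theta y)$.

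The signs $\eta$ can be replaced by any others whose product around each plaquette is $-1$. Two such choices differ by a flat $U(1)$ field, which is gauge equivalent to a constant one and does not change $w$. We take the signs $(-1)^t$ times the staggered signs of a slice on the links orthogonal to the $t$ axis. On the links along that axis we take $+1$, except for $-1$ between $t=L/2$ and $t=L/2+1$.

\emph{The determinant.} The off-diagonal elements of $m+iH$ are $\frac12\eta(x,y)e^{igA(x,y)}$, with $\eta$ and $A$ odd under $x\leftrightarrow y$. Our choice gives $\eta(\theta x,\theta y)=-\eta(x,y)$ for neighbors in $\Lambda_+$, and $\eta(x,\theta x)=-1$ for $x$ in the slices $t=1$ and $t=L/2$. Let $P$ project on these two slices, and let $M(A_+)$ be the restriction of $m+iH$ to $\Lambda_+$, which is invertible since $m>0$. Identifying $\Lambda_-$ with $\Lambda_+$ through $\theta$, we find
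\begin{equation}
\det(m+iH)=\det\begin{pmatrix}M(A_+)&-P/2\\ P/2&M(A_-)^\dagger\end{pmatrix}
=\det M(A_+)\;\overline{\det M(A_-)}\;\det\Big(1+\tfrac14X_+X_-^\dagger\Big),
\end{equation}
where $X_\pm=PM(A_\pm)^{-1}P$. By the Cauchy-Binet formula the last factor is a sum over minors,
\begin{equation}
\det\Big(1+\tfrac14X_+X_-^\dagger\Big)=\sum_{|I|=|J|}4^{-|I|}\,\det(X_+)_{IJ}\;\overline{\det(X_-)_{IJ}} .
\end{equation}
The determinant, and hence its $N$th power, is thus a finite sum $\sum_\beta\psi_\beta(A_+)\overline{\psi_\beta(A_-)}$ with bounded functions $\psi_\beta$.

\emph{The reflection inequality.} Each crossing plaquette contains one link $b$ of $\Lambda_+$. With a suitable orientation its field strength is $A_+(b)-A_-(b)$, and its weight is
\begin{equation}
e^{-\frac12[A_+(b)-A_-(b)-h_b]^2}=\int\frac{dz_b}{\sqrt{2\pi}}\,e^{-z_b^2/2}\,e^{-iz_bh_b}\;e^{iz_bA_+(b)}\;\overline{e^{iz_bA_-(b)}} .
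\end{equation}
Let $Z_\delta(h)$ be the integral of $e^{-W-\frac12(F-h,F-h)}$ over $A_+$ and $A_-$, with the convergence factor $\exp(-\delta\sum_\ell A_\ell^2)$. The two factorizations give
\begin{equation}
Z_\delta(h)=\sum_\beta\int d\nu(z)\;e^{-i\sum_bz_bh_b}\;\Psi_{\beta,z}(h_+)\,\overline{\Psi_{\beta,z}(h_-)} .
\end{equation}
Here $\nu$ is the standard Gaussian measure, $h_+$ is the restriction of $h$ to $\Lambda_+$, $h_-$ is the reflected restriction to $\Lambda_-$, and the same half-lattice integral $\Psi_{\beta,z}$ appears in both factors. The Schwarz inequality yields $Z_\delta(h)^2\le Z_\delta(h^+)Z_\delta(h^-)$, where $h^\pm$ equals $h$ on $\Lambda_\pm$, equals its mirror image on the other half, and vanishes on the crossing plaquettes.

To remove $\delta$, split the integration variables orthogonally into curl-free fields, of dimension $n_0$, and a complement. The complement is mapped linearly and bijectively onto the field strengths. Along the curl-free fields, $e^{-W}$ is a continuous periodic function of the $d$ constant modes, and its Gaussian average tends to $w(F)$ as $\delta\to0$. By dominated convergence, $\delta^{n_0/2}Z_\delta(h)$ tends to $Z(h)$ times a positive constant independent of $h$. Hence
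\begin{equation}
Z(h)^2\le Z(h^+)\,Z(h^-).
\label{RP}
\end{equation}

\emph{The maximum of $Z$.} Given $h$, consider the finite set of plaquette functions each of whose values is zero or, up to sign, a value of $h$. This set is closed under the operations $h\to h^\pm$. Among the maximizers of $Z$ in it, choose one, $h_*$, with the largest number of zeros. Suppose that $h_*\ne0$ on some plaquette, and choose a reflection for which this plaquette is crossing. By Eq.~(\ref{RP}), both $h_*^+$ and $h_*^-$ are maximizers. Together they have more than twice as many zeros as $h_*$, so one of them has more zeros than $h_*$, a contradiction. Thus $h_*=0$ and $Z(h)\le Z(0)$.

By Eq.~(\ref{Zh}), $\langle\cosh(F,h)\rangle\le e^{(h,h)/2}$, and to second order in $h$ this gives $\langle(F,h)^2\rangle\le(h,h)$. We apply it to the real and imaginary parts of the field strength of the plane wave $a$ and add the results. This gives $(\hat k^2)^2\langle|\phi|^2\rangle\le\hat k^2$, which is the required bound.

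\end{document}
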